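\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{On Area Growth in Reductive Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}{\ $\spadesuit$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\maketitle

\begin{abstract}
Spheres in Sol and in symmetric spaces of noncompact type have area
comparable to $r^ae^{hr}$. We show that homogeneous Riemannian
manifolds obey no such law in general, and we find the law that
replaces it for reductive groups. Up to bounded factors, the growth
functions of left-invariant Riemannian metrics on reductive groups of
rank $n+1$ are exactly the functions $f_1(r)\cdots f_n(r)e^{hr}$,
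where $h>0$ and each $f_i$ is concave and at least $\sqrt r$. We also
give an explicit homogeneous metric on $\R^6$ with growth
$r^{5/2}(\log r)^{-2}e^{\sqrt2\,r}$.
\end{abstract}

\section{Introduction}

Let $A_r$ be the area of the sphere of radius $r$ in a homogeneous
Riemannian manifold, and let $V_r$ be the volume of the ball. We write
$F\asymp G$ if $F/G$ stays between two positive constants for large
$r$. Schwartz [{\bf S}] proved that $A_r\asymp e^r$ in the Thurston
geometry Sol, using the description of the cut locus in [{\bf CS}].
Garc\'ia-Lara [{\bf GL}] later found the exponential growth rate for a
family of groups containing Sol. For applications one often needs the
growth up to a bounded factor. See for instance Fujiwara's use of
Schwartz's estimate in [{\bf F}].

The result for Sol fits a familiar pattern:
\begin{equation}\label{law}
V_r\asymp r^ae^{hr}.
\end{equation}
Pansu [{\bf P}] and Breuillard [{\bf B}] proved $V_r\sim cr^a$ for
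groups of polynomial growth. A symmetric space of noncompact type and
rank $n+1$ satisfies (\ref{law}) with $a=n/2$; see Knieper [{\bf Kn}].
Gorodnik--Weiss [{\bf GW}] and Maucourant [{\bf Mau}] obtained
asymptotics of this form for balls defined by arbitrary matrix norms
on semisimple groups. Nevo [{\bf N}] calls such behavior {\it exact
volume growth} and surveys its role in ergodic theory. The
left-invariant Riemannian metrics on a Lie group form a finite
dimensional algebraic family, so one might expect (\ref{law}) to hold
for all of them.

We will show that it does not, and we will determine exactly which
growth functions occur for reductive groups. Here a connected Lie
group is {\it reductive} if its quotient by some compact central
subgroup is $S\times\R^k$, where $S$ is noncompact and semisimple with
trivial center. Its {\it rank} is $k$ plus the real rank of $S$. Call a
positive function $f$ on $[1,\infty)$ {\it admissible} if $f$ is
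nondecreasing, $f(r)/r$ is nonincreasing, and $\inf f(r)/\sqrt r>0$.
Up to bounded factors, these are the concave functions
$f(r)\ge\sqrt r$.

\begin{theorem}\label{main}
Let $n\ge1$.
\begin{enumerate}
\item For every left-invariant Riemannian metric on a reductive group
of rank $n+1$ there are $h>0$ and admissible $f_1,\dots,f_n$ such that
$$A_r\asymp V_r\asymp f_1(r)\cdots f_n(r)\,e^{hr}.$$
\item There is an $m=m(n)$ such that every choice of $h>0$ and of
admissible $f_1,\dots,f_n$ arises in this way from a left-invariant
Riemannian metric on $\SO_0(m,1)\times\R^n$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}\newline
(i) On the single group $\SO_0(m,1)\times\R$, the factor $A_re^{-hr}$
can be comparable to $r^a$ for any real $a\in[1/2,1]$, or to
$\sqrt r\log r$, or to $r/\log\log r$. It can also oscillate so that
$\log(A_re^{-hr})/\log r$ has lower limit $1/2$ and upper limit
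$1$.\newline
(ii) For $h=m-1$ the metrics can be taken as close as we like to the
standard one, the product of $\R^n$ with the oriented frame bundle of
hyperbolic space. The group has cocompact lattices, so all these
metrics descend to one closed manifold.\newline
(iii) We do not compute $m(n)$, which is large. The classification
does not cover groups with nonabelian radical.

\medskip
The failure of (\ref{law}) can also be seen by hand, on the product of
two Thurston geometries. Write the Lie algebra of
$\widetilde{\mathrm{SL}}_2(\R)$ as the space of matrices
$$\begin{pmatrix}0&\omega&x\\-\omega&0&y\\x&y&0\end{pmatrix}.$$

\begin{theorem}\label{six}
The left-invariant metric
$$x_1^2+y_1^2+x_2^2+y_2^2+(\omega_1-y_2)^2+(\omega_2+y_1)^2+(x_1+x_2)^2$$
on $\widetilde{\mathrm{SL}}_2(\R)\times\widetilde{\mathrm{SL}}_2(\R)$
satisfies
$$A_r\asymp V_r\asymp\frac{r^{5/2}}{(\log r)^2}\,e^{\sqrt2\,r}.$$
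\end{theorem}

This space is diffeomorphic to $\R^6$ and covers a closed manifold.
The logarithm is the time a flow takes to pass a saddle point. The
same effect gives the logarithmic periods of geodesics in Sol.

Both constructions rest on the fact that nearly minimizing paths in a
Lie group can imitate a control problem on a torus. A {\it system} is
a triple $(X,P,\phi)$ consisting of a vector field $X$ and two
functions $P$ and $\phi\ge0$. For a path $x(t)$, $0\le t\le T$, we
define
$${\rm cost}=\int_0^T\big(|x'-X(x)|^2+P(x)^2\big)\,dt,\qquad
{\rm gain}=\int_0^T\phi(x)\,dt.$$
The {\it yield} $Y(r)$ is the supremum of the gains of paths with
duration at most $r$ and cost at most $1$. A {\it rest point} is a
common zero of $X,P,\phi$. A system is {\it trigonometric} if it lives
on a torus $\T^d=\R^d/2\pi\Z^d$ and $X,P,\phi$ are trigonometric
polynomials.

\begin{theorem}[Transfer]
Suppose that $n$ trigonometric systems, each with a rest point, have
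yields $Y_1,\dots,Y_n$. Then there are left-invariant Riemannian
metrics on $\SO_0(m,1)\times\R^n$, arbitrarily close to the standard
one, with
$$V_r\asymp e^{(m-1)r}\prod_{i=1}^n\big(\sqrt r+Y_i(r)\big).$$
The integer $m$ depends only on $n$, the dimensions of the tori, and a
bound on the degrees.
\end{theorem}

\begin{theorem}[Yield]
For every admissible $f$ there is a trigonometric system on $\T^{10}$,
with a rest point, whose yield satisfies $Y(r)\asymp f(r)$. Its degree
is bounded independently of $f$.
\end{theorem}

These two results give Statement 2 of Theorem \ref{main} for $V_r$
when $h=m-1$. Rescaling the metric gives every other $h$, because
$f(cr)\asymp f(r)$ for admissible $f$. Lemma \ref{area} below then
takes care of $A_r$.

We borrow several ideas. The coarse description of distance in a
reductive group is due to Abels and Margulis [{\bf AM}]. The volume
integral in \S4 is of a standard kind; see [{\bf GW}], and [{\bf DRW}]
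for polyhedral Finsler metrics. (With Finsler metrics one can choose
the norm in that integral freely. The difficulty here is to produce it
from an inner product.) The Lagrangian $|x'-X|^2$ is Ma\~n\'e's
[{\bf Ma}]. The embedding of a trigonometric flow in a quadratic flow
on a sphere comes from Torres de Lizaur [{\bf TL}], who built on Tao's
work [{\bf T}] on the Euler equations. Storing an infinite sequence in
one initial condition is a common device in dynamics; compare Moore
[{\bf Mo}].

Here is the plan.
\begin{itemize}
\item In \S2 we collect facts about paths and distances.
\item In \S3 we prove Theorem \ref{six}, using only \S2.1 and \S2.2.
\item In \S4 we express $V_r$ through the volume of a convex body and
prove Statement 1 of Theorem \ref{main}.
\item In \S5 we prove the Transfer Theorem.
\item In \S6 we reduce the Yield Theorem to a statement about
polynomial systems in a bounded region, the Testing Lemma.
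\item In \S7 we prove the Testing Lemma.
\end{itemize}

\section{Preliminaries}

We write $F\lesssim G$ for $F\le CG$. Constants may depend on the
metric or system at hand, but never on $r$ or on a path. All paths are
absolutely continuous, with square integrable derivative.

\subsection{Area and Volume}

Area means Hausdorff measure of codimension one.

\begin{lemma}\label{area}
Suppose that a homogeneous Riemannian manifold has
$V_r\asymp f(r)e^{hr}$, where $h>0$ and $f$ is eventually
nondecreasing. Then $A_r\asymp V_r$.
\end{lemma}

\begin{proof}
For a unit vector $v$ at the center, let $c(v)$ be the cut time and
let $J(t,v)$ be the volume density in polar coordinates. The sphere is
the image of $\{c\ge r\}$ under $v\mapsto\exp(rv)$, and this map is
injective on $\{c>r\}$. Hence
$$\int_{c>r}J(r,v)\,dv\le A_r\le\int_{c\ge r}J(r,v)\,dv.$$
The Ricci curvature is bounded below, so Bishop's inequality gives
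$J(t,v)\le e^{C(t-s)}J(s,v)$ for $1\le s\le t\le c(v)$. Therefore
$A_r\lesssim V_r-V_{r-1}$, and $V_{r+T}-V_r\lesssim A_r$ for each
fixed $T$. By hypothesis we can fix $T$ so that $V_{r+T}\ge2V_r$ for
large $r$.
\end{proof}

\subsection{Iwasawa Coordinates}

Let $G=S\times\R^k$ as above. Fix an Iwasawa decomposition
$G=N\exp(\aaa)K$, with $\aaa$ containing $\R^k$. Consider a path
$g=n\exp(H)k$, with velocity $u=g^{-1}g'$. Differentiating gives
\begin{equation}\label{iwa}
{\rm Ad}(k)u={\rm Ad}(\exp(-H))(n^{-1}n')+H'+k'k^{-1}.
\end{equation}
The three terms are the components of ${\rm Ad}(k)u$ in
$\mathfrak n\oplus\aaa\oplus\mathfrak k$. We may prescribe $u(t)$ and
$g(0)$ freely, and the length of the path is $\int|u|$.

For $\SO_0(m,1)$ we write
$$u=\begin{pmatrix}-\Omega&b\\b^t&0\end{pmatrix},\qquad
b\in\R^m,\quad\Omega\in\mathfrak{so}(m).$$
We identify $\aaa$ with $\R$ using the generator $b=e_1$, $\Omega=0$.
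We take $K=\SO(m)$, and we choose $N$ to fix the row vector $(e_1,1)$.
Then ${\rm Ad}(\exp H)$ acts on $\mathfrak n$ by $e^{-H}$. Also
$(e_1,1)g=e^H(\xi,1)$, where the unit vector $\xi\in\R^m$ depends only
on $k$. Differentiating this last relation, we find
\begin{equation}\label{control}
H'=\langle b,\xi\rangle,\qquad
\xi'=\Omega\xi+b-\langle b,\xi\rangle\xi.
\end{equation}
In particular
\begin{equation}\label{square}
|b|^2-2H'+1=|b-\xi|^2.
\end{equation}

\subsection{The Distance Function}

Let $\aaa^+$ be a closed Weyl chamber. The Cartan projection
$\mu(g)\in\aaa^+$ is defined by $g\in K\exp(\mu(g))K$. The following
is the Riemannian case of the main theorem of [{\bf AM}].

\begin{theorem}[Abels--Margulis]\label{am}
For each left-invariant Riemannian distance $d$ on $G=S\times\R^k$
there is a norm $\|\cdot\|$ on $\aaa$, invariant under the Weyl group,
such that $d(1,g)-\|\mu(g)\|$ is bounded on $G$.
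\end{theorem}

In particular $d(1,\exp H)=\|H\|+O(1)$ for all $H\in\aaa$.

\begin{lemma}\label{length}
If the Iwasawa coordinate $H$ changes by $J$ along a path, then the
path has length at least $\|J\|-C$.
\end{lemma}

\begin{proof}
After left translation by an element of $N\exp(\aaa)$, the path starts
in $K$ and ends at a point $g=n\exp(J)k$. Its length is at least
$\|\mu(g)\|-C$. Kostant's convexity theorem [{\bf Ko}] says that $J$
lies in the convex hull of the Weyl orbit of $\mu(g)$. So
$\|J\|\le\|\mu(g)\|$.
\end{proof}

\section{The Six Dimensional Example}

\subsection{A Flow in the Plane}

For $\alpha\in\R^2$ put
$$X(\alpha)=(\sin\alpha_2,-\sin\alpha_1),$$
$$P(\alpha)=\cos\alpha_1+\cos\alpha_2
=2\cos\frac{\alpha_1+\alpha_2}2\cos\frac{\alpha_1-\alpha_2}2.$$
We define cost as in the introduction. The set $P=0$ is a diagonal
square grid. Its vertices are hyperbolic saddles of $X$, and its open
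edges are orbits. The outgoing edges at a vertex in $(0,\pi)+2\pi\Z^2$
are $\pm(\pi,-\pi)$. At a vertex in $(\pi,0)+2\pi\Z^2$ they are
$\pm(\pi,\pi)$.

\begin{lemma}\label{grid}
There is a $c>0$ such that the following hold for large $T$.
\begin{enumerate}
\item A path of duration $T$ and cost at most $j$, where $j\ge1$, has
$|\alpha(T)-\alpha(0)|\lesssim jT/\log T$.
\item If $p\in2\pi\Z^2$ and $|p|\le cT/\log T$, then $(0,\pi)$ is
joined to $(0,\pi)+p$ by a path in the grid with duration $T$, bounded
speed and bounded cost.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $[0,T]$ into intervals with lengths between $(\log T)/20$ and
$(\log T)/10$. At most $j\sqrt T$ of them have cost more than
$T^{-1/2}$. The distance traveled during these is
$O(j\sqrt T\log T)$. Each other interval contains a time when
$|P|\le T^{-1/4}$. At that time $\alpha$ is within $O(T^{-1/8})$ of
the grid. Since $X$ is $1$-Lipschitz, Gronwall's inequality shows that
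$\alpha$ stays within $O(T^{1/10-1/8})$ of an orbit in the grid
throughout the interval. That orbit lies in one closed edge. So the
displacement over the interval is bounded, and Statement 1 follows.

For Statement 2, we cross an edge as follows. We follow its orbit for
time $2\log T$, starting and ending within $O(1/T)$ of the vertices.
We cover each of the two remaining pieces at constant speed in unit
time. The cost is $O(T^{-2})$. Two consecutive edges can produce any
of the displacements $(\pm2\pi,0)$, $(0,\pm2\pi)$. After reaching the
target we wait there.
\end{proof}

\subsection{Proof of Theorem \ref{six}}

We use the coordinates of \S2.2, with $m=2$, on each factor. Thus
$b_i=(x_i,y_i)$ and $\xi_i=(\cos\alpha_i,\sin\alpha_i)$. On the
universal cover $K$ becomes a group $\{k(\alpha):\alpha\in\R^2\}$, and
(\ref{control}) gives
$\alpha_i'=\omega_i+\langle b_i,(-\sin\alpha_i,\cos\alpha_i)\rangle$.
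Along a path define $E\ge0$ by $E^2=|u|^2-2(H_1'+H_2')+2$. By
(\ref{square}),
$$E^2=|b_1-\xi_1|^2+|b_2-\xi_2|^2+(\omega_1-y_2)^2+(\omega_2+y_1)^2
+(x_1+x_2)^2.$$
Hence
\begin{equation}\label{sixerr}
|H_1'-H_2'|+|\alpha'-X(\alpha)|+|P(\alpha)|\lesssim E.
\end{equation}

Almost every element of the group is uniquely
$k(\beta)\exp(H)k(\alpha)$, with $\beta\in[0,2\pi)^2$,
$H\in(0,\infty)^2$ and $\alpha\in\R^2$. The volume is a constant
multiple of $\sinh H_1\sinh H_2\,d\beta\,dH\,d\alpha$. Dropping
$k(\beta)$ changes the distance to $1$ by a bounded amount. Put
$r=\sqrt2\,T$.

Suppose that $d(1,\exp(H)k(\alpha))\le r$. Parametrize a shortest path
by $[0,T]$ with constant speed, so that $|u|^2\le2$. Then
$\int E^2\le2j$, where $j=2T-H_1-H_2$. So $j\ge0$, and (\ref{sixerr})
and Lemma \ref{grid} give
$$|H_1-H_2|\lesssim\sqrt{jT},\qquad|\alpha|\lesssim(1+j)T/\log T.$$
Therefore
$$V_{r-C}\lesssim\int_0^\infty e^{2T-j}\sqrt{jT}\,
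\Big(\frac{(1+j)T}{\log T}\Big)^2dj
\lesssim\frac{T^{5/2}e^{2T}}{(\log T)^2}.$$

For the lower bound, take $J\in\R^2$ with $|J_1+J_2-2T|\le1$ and
$|J_1-J_2|\le\sqrt T$. Take a path $\alpha(t)$ from Statement 2 of
Lemma \ref{grid}. Start at $k(\alpha(0))$ and prescribe
$b_i=(J_i/T)\xi_i$ and $\omega_i=\alpha_i'$. The resulting path has
Iwasawa coordinates $H(t)=tJ/T$ and $\alpha(t)$. We have
$E\lesssim T^{-1/2}+|\alpha'-X(\alpha)|$. Hence $\int|u|^2\le2T+C$,
and the length is at most $r+C$. By (\ref{iwa}),
$|n^{-1}n'|\lesssim e^{-t/2}$, so the coordinate $n$ stays bounded.

It follows that $d(1,k(\beta)\exp(J)k(\alpha))\le r+C$ for all these
$J$, all $\beta\in[0,2\pi)^2$, and all $|\alpha|\le cT/(2\log T)$.
These points fill a set of volume $\asymp T^{5/2}e^{2T}/(\log T)^2$.
This proves the estimate for $V_r$, and Lemma \ref{area} gives the one
for $A_r$.

\section{The Slice Formula}

We turn to Statement 1 of Theorem \ref{main}. Dividing by a compact
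central subgroup changes distances by a bounded amount, so we may
assume $G=S\times\R^k$. Let $\|\cdot\|$ be the norm from Theorem
\ref{am}, and let $|\cdot|$ be the norm given by the inner product.

\subsection{The Norm Has No Corners}

\begin{lemma}\label{smooth}
$\|H+J\|^2+\|H-J\|^2\le2\|H\|^2+C|J|^2$ for all $H,J\in\aaa$.
\end{lemma}

\begin{proof}
Parametrize a shortest path from $1$ to $\exp(TH)$ by $[0,T]$, with
constant speed. Let $u(t)$ be its velocity and $k(t)$ its coordinate
in $K$. Consider the two paths from $1$ with velocities
$u\pm{\rm Ad}(k^{-1})J$. By (\ref{iwa}) they have the same coordinate
$k(t)$, and their coordinates in $\aaa$ end at $T(H\pm J)$. By the
Cauchy--Schwarz inequality and the parallelogram law, their lengths
satisfy
$$L_+^2+L_-^2\le2\,d(1,\exp(TH))^2+CT^2|J|^2.$$
Now apply Lemma \ref{length}, divide by $T^2$, and let $T\to\infty$.
\end{proof}

Let $\lambda$ be the sum of the positive roots, counted with
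multiplicity. Let $h>0$ be the maximum of $\lambda$ on the unit ball of
$\|\cdot\|$. We call the set where it is attained the {\it top face}.

\begin{lemma}\label{face}
The top face lies in the interior of $\aaa^+$.
\end{lemma}

\begin{proof}
Let $H_0$ be in the top face. Let $\beta$ be a simple root, with
coroot $\beta^\vee$. Recall that $\lambda(\beta^\vee)>0$. The
reflection $H_0-\beta(H_0)\beta^\vee$ has norm $1$, so
$\beta(H_0)\ge0$. If $\beta(H_0)=0$, then
$$\|H_0-t\beta^\vee\|=\|H_0+t\beta^\vee\|\ge1+t\lambda(\beta^\vee)/h.$$
For small $t>0$ this contradicts Lemma \ref{smooth}.
\end{proof}

\subsection{The Volume of a Ball}

Fix $H_0$ in the top face. For $t,s\ge0$ define
$$\Sigma(t,s)=\{J\in\ker\lambda:\ \|tH_0+J\|\le t+s\},\qquad
\Sigma_r=\Sigma(r,1).$$
These are compact convex sets containing $0$, in a space of dimension
$n$. They increase with both $t$ and $s$, and
$\Sigma(at,as)=a\Sigma(t,s)$ for $a>0$. For $J\in\ker\lambda$ we have
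$\|rH_0-J\|\ge r$. So Lemma \ref{smooth} gives
$\|rH_0+J\|^2\le r^2+C|J|^2$, and hence
\begin{equation}\label{round}
\Sigma_r\supset\{J\in\ker\lambda:\ |J|\le c\sqrt r\}
\end{equation}
for some $c>0$.

\begin{lemma}[Slice]
$V_r\asymp e^{hr}\vol(\Sigma_r)$.
\end{lemma}

\begin{proof}
By Theorem \ref{am} and the Cartan integration formula,
$I(r-C)\lesssim V_r\lesssim I(r+C)$, where
$$I(r)=\int_{H\in\aaa^+,\ \|H\|\le r}\ \prod_{\beta>0}
(\sinh\beta(H))^{m_\beta}\,dH.$$
Here $m_\beta$ is the multiplicity of $\beta$. Since
$\vol(\Sigma_{r\pm C})\asymp\vol(\Sigma_r)$, it is enough to estimate
$I(r)$.

The integrand is at most $e^{\lambda(H)}$. For $0\le t\le r$, the
hyperplane $\lambda=ht$ meets the ball $\|H\|\le r$ in
$tH_0+\Sigma(t,r-t)$. Moreover $\Sigma(t,r-t)\subset(1+r-t)\Sigma_r$.
Thus
$$I(r)\lesssim\vol(\Sigma_r)\int_0^re^{ht}(1+r-t)^n\,dt
\lesssim e^{hr}\vol(\Sigma_r).$$

For the lower bound we use only $t\in[r-2,r-1]$. Then
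$\Sigma(t,r-t)\supset\frac12\Sigma_r$. After division by $r$, the
slices $tH_0+\Sigma(t,r-t)$ accumulate only on the top face. By Lemma
\ref{face}, every positive root exceeds $1$ on them when $r$ is large.
So they lie in $\aaa^+$, and the integrand is $\asymp e^{hr}$ there.
\end{proof}

For $1\le i\le n$, let $f_i(r)$ be the largest radius of a round
$i$-dimensional ball contained in $\Sigma_r$. The sets $\Sigma_r$
increase with $r$, and the sets $\Sigma_r/r=\Sigma(1,1/r)$ decrease.
Together with (\ref{round}), this shows that $f_i$ is admissible. For
an ellipsoid these radii are the semi-axes. So John's ellipsoid
theorem gives $\vol(\Sigma_r)\asymp f_1(r)\cdots f_n(r)$. Statement 1
of Theorem \ref{main} now follows from the Slice Lemma and Lemma
\ref{area}.

\section{The Transfer Theorem}

\subsection{Putting the Torus in a Sphere}

Let $\T^d$ be the product of the $n$ given tori. It carries the
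product vector field $X$ and the maps $P=(P_1,\dots,P_n)$ and
$\phi=(\phi_1,\dots,\phi_n)$. Let ${\cal F}\subset\Z^d$ be a cube
centered at $0$ which contains the standard basis and all the
frequencies of $X,P,\phi$. Let $W_1$ be the real Euclidean space of
vectors $\zeta\in\mathbb C^{\cal F}$ with
$\zeta_{-j}=\overline{\zeta_j}$. The map
$$\nu(x)=|{\cal F}|^{-1/2}\,(e^{ij\cdot x})_{j\in\cal F}$$
embeds $\T^d$ in the unit sphere of $W_1$. The maps $X,P,\phi$ are
linear functions of $\nu(x)$, and we use the same letters for these
linear functions on $W_1$. Let $B_0(\zeta)$ be the operator on $W_1$
which multiplies the $j$th coordinate by $i\,j\cdot X(\zeta)$. It is
skew-symmetric, it depends linearly on $\zeta$, and
$d\nu(X)=B_0(\nu)\nu$.

Let $q(\zeta)$ be the list of all the numbers
$\zeta_j\zeta_l-\zeta_0\zeta_{j+l}$ with $j,l,j+l\in\cal F$. This is a
homogeneous quadratic map to a real Euclidean space $W_2$. It vanishes
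on the union $Z$ of the two disjoint tori $\pm\nu(\T^d)$. Put
$\R^m=W_1\oplus W_2$.

\begin{lemma}\label{near}
Every unit vector $\xi=(\zeta,\eta)\in\R^m$ satisfies
${\rm dist}(\xi,Z)\lesssim|q(\zeta)|+|\eta|$.
\end{lemma}

\begin{proof}
Call the right side $\epsilon$. We may assume it is small. Taking
$l=-j$ gives $|\zeta_j|^2=\zeta_0^2+O(\epsilon)$. Summing over $j$
gives $\zeta_0=\pm|{\cal F}|^{-1/2}+O(\epsilon)$. So, up to errors
$O(\epsilon)$, the ratios $\zeta_j/\zeta_0$ have modulus $1$ and are
multiplicative in $j$. Let $x$ be the list of their arguments at the
standard basis vectors. Induction along lattice paths in $\cal F$
gives $\zeta_j/\zeta_0=e^{ij\cdot x}+O(\epsilon)$.
\end{proof}

Let $Q(\zeta)=\frac12dq_\zeta$, so that $Q(\zeta)\zeta=q(\zeta)$.
Define a linear map $B:\R^m\to\mathfrak{so}(m)$ by
$$B(\zeta,\eta)=\begin{pmatrix}B_0(\zeta)&-Q(\zeta)^t\\
Q(\zeta)&0\end{pmatrix}.$$
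Extend $P$ and $\phi$ linearly to $\R^m$, by zero on $W_2$. Let
$\pi_2$ be the projection to $W_2$.

\subsection{The Metric}

Write vectors in the Lie algebra of $\SO_0(m,1)\times\R^n$ as
$u=(b,\Omega,c)$, with $c\in\R^n$. The standard metric is
$|b|^2+|\Omega|^2+|c|^2$. Ours is
\begin{equation}\label{metric}
|u|^2=|b|^2+|\Omega-B(b)|^2+|c-\phi(b)|^2+|P(b)|^2+|\pi_2(b)|^2.
\end{equation}
This is a positive definite quadratic form. We write points of $\aaa$
as $(H,p)\in\R\times\R^n$. Along a path, (\ref{control}) holds and
$p'=c$. Also $\lambda(H,p)=(m-1)H$.

\begin{lemma}\label{lower}
We have $h=m-1$, and we may take $H_0=(1,0)$. The set
$\Sigma_r\subset\R^n$ contains the vectors $C^{-1}Y_i(r)e_i$.
\end{lemma}

\begin{proof}
Consider a path in the $i$th system with duration $T$, cost at most
$1$, and gain $\gamma$. Hold the other systems at rest points. This
gives a path $x(t)$ in $\T^d$. Put $\xi=(\nu(x),0)$ and
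$$v=\xi'-B(\xi)\xi=d\nu(x'-X(x)).$$
The vector $v$ is orthogonal to $\xi$. Prescribe
$$b=\xi,\qquad\Omega=B(\xi)+v\xi^t-\xi v^t,\qquad c=\phi(\xi),$$
and start at a point of $K$ corresponding to $\xi(0)$. Then $\xi(t)$
solves (\ref{control}), with $H'=1$. We have
$$1\le|u|^2\le1+C\big(|x'-X(x)|^2+|P(x)|^2\big).$$
So the length is at most $T+C$, and Lemma \ref{length} gives
\begin{equation}\label{reach}
\|(T,\gamma e_i)\|\le T+C.
\end{equation}

Staying at the rest point gives $\|(1,0)\|\le1$. On the other hand
$|H'|\le|b|\le|u|$ along every path, so $\|(H,p)\|\ge|H|$. This proves
the first claim. For $T\le r$, (\ref{reach}) says that
$\gamma e_i\in\Sigma(T,C)\subset C\Sigma_r$, where we take $C\ge1$.
\end{proof}

\subsection{The Upper Bound}

\begin{lemma}\label{upper}
If $p\in\Sigma_r$ then $|p_i|\lesssim\sqrt r+Y_i(r)$ for each $i$.
\end{lemma}

\begin{proof}
A shortest path from $1$ to $\exp(r,p)$ has length at most $r+C$.
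Parametrize it by $[0,r]$ with constant speed. Define $E\ge0$ by
$E^2=|u|^2-2H'+1$. Then
$$\int_0^rE^2\le(r+C)^2/r-r\lesssim1.$$
By (\ref{square}), $E^2$ is the sum of $|b-\xi|^2$ and the last four
terms of (\ref{metric}). Write $\xi=(\zeta,\eta)$. We get
$$|\eta|+|P(\xi)|+|c-\phi(\xi)|+|\xi'-B(\xi)\xi|\lesssim E.$$
In particular
$$\zeta'=B_0(\zeta)\zeta+O(E),\qquad\eta'=q(\zeta)+O(E).$$

Let $\Delta={\rm dist}(\xi,Z)$ and abbreviate $q=q(\zeta(t))$. By
Lemma \ref{near}, $\Delta\lesssim|q|+E$. The field $B_0(\zeta)\zeta$
is tangent to $Z$, so the derivative of $q$ along this field vanishes
on $Z$. Hence $|q'|\lesssim\Delta+E\lesssim|q|+E$. It follows that
$$\langle\eta,q\rangle'=|q|^2+O(E|q|+E^2)\ge\tfrac12|q|^2-CE^2.$$
The function $\langle\eta,q\rangle$ is bounded. So
$\int|q|^2\lesssim1$, and therefore $\int\Delta^2\lesssim1$.

Fix a small $\epsilon>0$. Cut $[0,r]$ into a bounded number of
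intervals, on each of which $\int(E^2+\Delta^2)\le\epsilon$. Consider
one of these intervals with length at least $1$. We have
$|\xi(t)-\xi(s)|\lesssim|t-s|^{1/2}$ for $|t-s|\le1$. So, if
$\epsilon$ is small enough, $\xi$ remains in a small tubular
neighborhood of one component of $Z$ throughout the interval. Let
$\pm\nu(x(t))$ be the nearest point of that component. Since
$B(\xi)\xi$ is even in $\xi$,
$$|x'\mp X(x)|+|P(x)|\lesssim E+\Delta,\qquad
|\phi_i(\xi)|\le\phi_i(x)+C\Delta.$$
Reverse time if the component is $-\nu(\T^d)$. Then the projection of
$x$ to the $i$th torus has cost at most $1$, again for small
$\epsilon$. Its gain is at most $Y_i(r)$.

Intervals shorter than $1$ contribute $O(1)$ to $\int|\phi_i(\xi)|$.
Adding up,
$$|p_i|\le\int_0^r|c_i|\lesssim1+Y_i(r)+\int_0^r(E+\Delta)
\lesssim Y_i(r)+\sqrt r,$$
as required.
\end{proof}

By Lemma \ref{lower}, (\ref{round}) and convexity, $\Sigma_r$ contains
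a simplex of volume $\asymp\prod(\sqrt r+Y_i(r))$. By Lemma
\ref{upper} it lies in a box of comparable volume. The Slice Lemma now
gives the formula in the Transfer Theorem.

Finally, multiply $X,P,\phi,q,\pi_2$ by a small constant $a>0$. The
proof still applies, and the metric (\ref{metric}) tends to the
standard one as $a\to0$. A path $x(t)$ in an old system gives a path
$x(at)$ in the new one, with the same gain. Its cost is multiplied by
$a$ and its duration by $1/a$. A path with duration $O(r)$ and cost
$O(1)$ can be cut into boundedly many paths with duration at most $r$
and cost at most $1$. So each yield changes by a bounded factor. This
finishes the proof of the Transfer Theorem.

\section{The Trapdoor}

To build systems with a given yield we would like to forbid paths from
leaving a bounded region. The function $P$ cannot do this, since it is
analytic and would have to vanish on the region. We use an extra
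variable instead, which shuts off the gain once a path leaves.

\subsection{Confining a System}

Let $M=\T^3\times\R^6$, and let $M_R$ be the part of $M$ where the
Euclidean component has norm at most $R$. Call a system on $M$
{\it polynomial} if $X,P,\phi$ are polynomials in the Euclidean
coordinates and in the sines and cosines of the angles. Given $R$, we
restrict the yield in two ways. For $Y^-(r)$ we allow only orbits of
$X$ that stay in $M_R$. For $Y^+(r)$ we allow all paths that stay in
$M_{3R}$. In both cases the duration is at most $r$ and the cost is at
most $1$.

\begin{lemma}[Trapdoor]
Given $R$ and a polynomial system on $M$ with a rest point, there is a
trigonometric system on $\T^{10}$ with a rest point such that
$$Y^-(r)\lesssim Y(r)\lesssim1+Y^+(r).$$
Its degree is bounded in terms of $R$ and the degree of the given
system.
\end{lemma}

\begin{proof}
Write the Euclidean coordinates as $\tan(\vartheta_i/2)$. This makes
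$M$ a dense open subset of $\T^9$. Let $J$ be a high power of
$\prod(1+\cos\vartheta_i)$. Then $(JX,JP,J\phi)$ extends to a
trigonometric system on $\T^9$. On $M_{3R}$ the two metrics are
comparable and $J$ is bounded away from $0$ and $\infty$. The time
change $d\tau=J\,dt$ matches up the paths of the two systems in
$M_{3R}$. It preserves orbits and gains, and it changes costs and
durations by bounded factors. By cutting paths as in \S5.3, we see
that $Y^\pm$ change by bounded factors. So we may assume that
$(X,P,\phi)$ is trigonometric on $\T^9$.

Choose a trigonometric polynomial $g$ on $\T^9$, depending only on
$R$, such that $g\le1/8$ everywhere, $g>0$ on $M_R$, and $g\le-1$
outside $M_{2R}$. Add an angle $\beta$, with equation
$$\beta'=-L\sin\beta\,(\cos^2\beta-g(x)),$$
where $L>8$ is a large constant. Keep $P$, and replace $\phi$ by
$\phi\sin^2\beta$. Setting $\beta=0$ gives a rest point. In terms of
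$a=\cos\beta$, the new equation is
$$a'=L(1-a^2)(a^2-g(x)).$$
As long as $x\in M_R$, the interval $-1/2\le a\le0$ is forward
invariant. Hence $Y\ge\frac34Y^-$.

For the upper bound it is enough to treat a path of cost at most
$1/4$. Let $E$ be the norm of the difference between its velocity and
the vector field. The error in the equation for $a$ is at most
$E\sqrt{1-a^2}\le(1-a^2)+E^2$. Thus
\begin{equation}\label{fall}
a'\ge(L/8-1)(1-a^2)-E^2\qquad
\hbox{if $|a|\ge1/2$ or $x\notin M_{2R}$.}
\end{equation}
Integrating, we see that $\int(1-a^2)\lesssim1$ over any interval on
which $|a|\ge1/2$. The gain on such an interval is bounded. So we need
only consider $[t_0,t_1]$, where $t_0$ and $t_1$ are the first and
last times with $|a|\le1/2$.

During an excursion into $|a|>1/2$ within $[t_0,t_1]$, the variable
$a$ returns to its initial value. By (\ref{fall}) its total decrease
during the excursion is at most $1/4$. Hence $|a|\le3/4$ on
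$[t_0,t_1]$.

We have $|x'|\le C+E$, with $C$ independent of $L$. So there is a
$\tau>0$, independent of $L$, such that $x(t)\notin M_{3R}$ forces
$x\notin M_{2R}$ on $[t,t+\tau]$. If this happens for some
$t\in[t_0,t_1-\tau]$, then (\ref{fall}) gives
$$a(t+\tau)-a(t)\ge\tfrac7{16}(L/8-1)\tau-\tfrac14.$$
We choose $L$ so that the right side exceeds $2$, which makes this
impossible. So $x$ stays in $M_{3R}$ on $[t_0,t_1-\tau]$, and the gain
there is at most $Y^+(r)$. The rest of $[t_0,t_1]$ has length at most
$\tau$.
\end{proof}

\subsection{The Proof Modulo the Testing Lemma}

\begin{lemma}[Testing]
There is an $R$ with the following property. For each admissible $f$
there is a polynomial system on $M$, with a rest point, such that
$Y^-(r)\gtrsim f(r)$ and $Y^+(r)\lesssim f(r)$ for large $r$. Its
degree is bounded independently of $f$.
\end{lemma}

The Yield Theorem is immediate from this and the Trapdoor Lemma. So
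the Testing Lemma is all that remains of Theorem \ref{main}.

\section{The Testing Lemma}

Our system has two conserved quantities $w$ and $\rho$. The first sets
the rate of gain and the second sets the rate of cost. The function
$f$ is stored in one orbit of a horseshoe. A flow on $\T^3$ drives a
point back and forth along this orbit, to a depth of about
$\log(1/\rho^2)$. If $w$ is larger than $f$ permits at that depth, the
point is pushed out of $M_{3R}$.

\subsection{Storing a Function}

\begin{lemma}\label{track}
There are a polynomial vector field $F_0$ on $\R^3$, a compact
invariant set $\Lambda$, a polynomial $\psi$, and a constant $C_0$
with the following property. For each $1$-Lipschitz function $v$ on
$[0,\infty)$ with $v(0)=0$, some orbit $\theta(t)$ in $\Lambda$
satisfies
$$\Big|\int_0^t\psi(\theta(s))\,ds-v(t)\Big|\le C_0\qquad
\hbox{for all }t\ge0.$$
\end{lemma}

\begin{proof}
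Suspend Smale's horseshoe to get a smooth flow in a solid torus in
$\R^3$. The horseshoe persists under $C^1$-small perturbations of the
return map [{\bf KH}, \S2.5, \S18.2]. By polynomial approximation we
get a polynomial field $F_0$ with a compact hyperbolic set $\Lambda$,
whose return map to a cross section is conjugate to the full shift on
the symbols $+,-$.

Choose a continuous function on $\Lambda$ whose mean over each passage
from the section to itself is $+2$ or $-2$, according to the symbol of
the passage. Let $\psi$ be a polynomial within $1$ of this function on
$\Lambda$. For a point of $\Lambda$ in the section, let $t_k$ be the
time of its $k$th return, and put
$$d_k=\int_0^{t_k}\psi(\theta(s))\,ds-v(t_k).$$
The increments $d_{k+1}-d_k$ are bounded. They are $\ge0$ when the
$k$th symbol is $+$, and $\le0$ when it is $-$.

Suppose that two points share the symbols in positions
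$0,\dots,k-1$. By hyperbolicity, for $0\le j\le k$ their $j$th returns
are $O(a^j+a^{k-j})$ apart, for a fixed $a<1$. Summing over $j$, we
see that their values of $d_k$ differ by at most a constant $C_1$,
independent of $k$ and $v$.

Now choose the symbols one at a time. Take the $k$th symbol to be $-$
if $d_k>0$ for some point with the symbols already chosen. Otherwise
take $+$. For a point with the resulting itinerary, $d_k>0$ implies
$d_{k+1}\le d_k$, and $d_k<-C_1$ implies $d_{k+1}\ge d_k$. So $d_k$ is
uniformly bounded. Since the passages have bounded duration, the lemma
follows.
\end{proof}

We next fix some constants, none of which depends on $f$. On
$\R^4=\R^3\times\R$ consider the field
$F_1(\theta,b)=(F_0(\theta),\psi(\theta)b)$. Let $R_0$ bound both
$|y|$ and $|F_1(y)|$ for $y\in\Lambda\times[0,e^{C_0}]$, and put
$R=4R_0+2$. Let $\chi$ be a smooth function of compact support, equal
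to $1$ on the ball of radius $8R$. Choose $\kappa>0$, the reciprocal of
an integer, so small that $\kappa\chi F_1$ is $\frac12$-Lipschitz. Put
$$F=\kappa F_1,\qquad N=120/\kappa,$$
and let $\Phi_t$ be the flow of $\chi F$.

Let $f$ be admissible, normalized so that $f(1)=1$. Define
$U(c)=cf(1/c)$ for $0<c\le1$, and $U(c)=1$ for $c\ge1$. Then $U$ is
nondecreasing, $U(c)/c$ is nonincreasing, and $U(c)\gtrsim\sqrt c$ for
$c\le1$. So the function
$$v(t)=-\frac1N\log U(e^{-120t})$$
is nondecreasing and $\kappa$-Lipschitz, with $v(0)=0$. Apply Lemma
\ref{track} to $v(t/\kappa)$. We get a point $\theta\in\Lambda$ such
that, for every $w$, the last coordinate $b(t)$ of the $F$-orbit of
$(\theta,w)$ satisfies
\begin{equation}\label{stored}
e^{-C_0}|w|e^{v(t)}\le|b(t)|\le e^{C_0}|w|e^{v(t)},\qquad t\ge0.
\end{equation}

\subsection{The System}

Use coordinates $\alpha\in\T^3$ and
$(\rho,w,z)\in\R\times\R\times\R^4$ on $M$. Let
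$\omega=(1,2^{1/3},4^{1/3})$. Define
$$s=\frac12+\frac{1-2\rho^2}6(\cos\alpha_1+\cos\alpha_2+\cos\alpha_3),$$
$$D=s(1-s),\qquad\sigma=\omega\cdot\nabla_\alpha s,\qquad
y=(\theta,w)+sz.$$
The vector field $X$ is given by
\begin{equation}\label{ode}
\alpha'=D\omega,\qquad\rho'=w'=0,\qquad
z'=\sigma\big(F(y)-(1-s)z\big),
\end{equation}
and we take
$$P=\rho^{120},\qquad\phi=w^ND^{120}.$$
This is a polynomial system, and $\phi\ge0$ since $N$ is even. It
depends on $f$ only through the constant $\theta$. The origin is a
rest point.

Where $0<s<1$, put $\ell=-\log(1-s)$. Along an orbit we compute
$$s'=D\sigma,\qquad\ell'=s\sigma,\qquad y'=s'z+sz'=s\sigma F(y).$$
So $y$ follows the flow of $F$, with $\ell$ as its time. On the part
of $M_{3R}$ where $0<s<1$ we have $|y|\le7R$. Hence
\begin{equation}\label{integral}
I=\Phi_{-\ell}(y)\quad\hbox{satisfies}\quad dI(X)=0
\end{equation}
on this set.

Call $(0,0,0)$ and $(\pi,\pi,\pi)$ the {\it poles} of $\T^3$. Let
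$D_0(\alpha)$ be the value of $D$ at $\rho=0$. It is comparable to the
square of the distance from $\alpha$ to the poles. For $\rho^2\le1/2$
we have
\begin{equation}\label{range}
\rho^2\le s\le1-\rho^2,\qquad D_0\le D\le D_0+\rho^2.
\end{equation}

\subsection{The Lower Bound}

Given a large $r$, put
$$\delta=r^{-1/120},\qquad\rho=\sqrt\delta,\qquad
w=e^{-v(\log(1/\delta))}.$$
Then $w^N=U(1/r)=f(r)/r$. Take any solution of $\alpha'=D\omega$, and
set
$$z=\frac{\Phi_\ell(\theta,w)-(\theta,w)}s.$$
By (\ref{range}), $0<\ell\le\log(1/\delta)$. By (\ref{stored}), the
$F$-orbit of $(\theta,w)$ stays in $\Lambda\times[0,e^{C_0}]$ up to
time $\log(1/\delta)$, and $\chi=1$ there. So we have defined a
solution of (\ref{ode}). Moreover $s|z|\le R_0\min(2,\ell)$, and
$\ell\le2s$ when $s\le1/2$. Thus $|z|\le4R_0$, and the solution stays
in $M_R$. Its cost over $[0,r]$ is $r\rho^{240}=1$.

The flow $\alpha'=D\omega$ preserves the measure $d\alpha/D$. The mean
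of $D^{120}$ for this measure is at least
$$\int D_0^{119}\,d\alpha\Big/\int D_0^{-1}\,d\alpha.$$
This is a positive constant, because $1/D_0$ is integrable in
dimension $3$. Averaging over $\alpha(0)$, we find a solution with
$\int_0^rD^{120}\,dt\gtrsim r$. Hence $Y^-(r)\gtrsim rw^N=f(r)$.

\subsection{Visiting the Poles}

\begin{lemma}\label{visit}
Let $\delta$ be small, and let $\alpha$ have distance at least
$\delta$ from the poles. Each of the two segments
$\{\alpha\pm\tau\omega:\ 0\le\tau\le\delta^{-7}\}$ passes within
$\delta$ of both poles. At least one of them keeps distance at least
$\delta^{15}$ from both poles.
\end{lemma}

\begin{proof}
For nonzero $j\in\Z^3$, the number $j\cdot\omega$ is a nonzero
algebraic integer in a cubic field, with conjugates of size $O(|j|)$.
So
\begin{equation}\label{dio}
|j\cdot\omega|\gtrsim|j|^{-2}.
\end{equation}
Take a bump function of mean $1$, supported in the $\delta$-ball about
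a pole, with Fourier coefficients $O((\delta|j|)^{-6})$. By
(\ref{dio}), its mean over either segment differs from $1$ by at most
$$C\delta^7\sum_{j\ne0}|j|^2(\delta|j|)^{-6}\lesssim\delta.$$
So both segments meet the ball.

Suppose that both segments come within $\delta^{15}$ of a pole.
Subtracting the two positions, we get $\tau\omega=\pi j+O(\delta^{15})$
with $j\in\Z^3$ and $\delta\lesssim\tau\le2\delta^{-7}$. Then
$j_1\ne0$, $|j|\lesssim\delta^{-7}$, and
$j_2-2^{1/3}j_1=O(\delta^{15})$. But (\ref{dio}) says that this last
number has size $\gtrsim\delta^{14}$, a contradiction.
\end{proof}

\subsection{The Upper Bound}

Let $x:[0,T]\to M_{3R}$ be a path with $T\le r$ and cost at most $1$.
Put $E=|x'-X(x)|$ on $[0,T]$. Set $E=1$ on $[-1,0)\cup(T,T+1]$, and
$E=0$ on the rest of $\R$. Let $E^*(t)$ be the supremum of the means
of $E$ over intervals centered at $t$. The Hardy--Littlewood maximal
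theorem gives $\int(E^*)^2\lesssim\int E^2\le3$. Define
$$\delta(t)=\rho(t)^2+E^*(t)^{1/60}.$$
This is positive, and
\begin{equation}\label{budget}
\int_0^T\delta(t)^{120}\,dt\lesssim1.
\end{equation}

\begin{lemma}\label{point}
$\phi(x(t_0))\lesssim U(\delta(t_0)^{120})$ for all $t_0\in[0,T]$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(t_0)$ and $w_0=w(t_0)$. Since $\phi$ is bounded
on $M_{3R}$, we may assume that $\delta$ is small. If
$D\le\sqrt\delta$ at time $t_0$, then
$\phi\lesssim\delta^{60}\lesssim U(\delta^{120})$ and we are done. So
assume $D>\sqrt\delta$ at time $t_0$. By (\ref{range}), $\alpha(t_0)$
has distance at least $\delta$ from the poles.

Let ${\cal W}$ be the interval $|t-t_0|\le\delta^{-38}$. The integral
of $E$ over the concentric interval of twice the length is at most
$4\delta^{-38}\delta^{60}=4\delta^{22}<1$. In view of the way we
extended $E$, this forces ${\cal W}\subset[0,T]$. On $\cal W$ we
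therefore have
$$\rho^2\le2\delta,\qquad w=w_0+O(\delta^{22}),\qquad
\alpha(t)=\alpha(t_0)+\tau(t)\omega+O(\delta^{22}),$$
where $\tau(t)=\int_{t_0}^tD$.

Move from $t_0$ in the direction of a segment from Lemma \ref{visit}
that keeps distance $\delta^{15}$ from the poles. While
$|\tau|\le\delta^{-7}$ we have $D\ge D_0\gtrsim\delta^{30}$. So
$|\tau|$ reaches $\delta^{-7}$ in time $O(\delta^{-37})$, before we
leave $\cal W$. Hence $\alpha$ comes within $2\delta$ of each pole
during $\cal W$. Near one pole $s\le3\delta$, and near the other
$s\ge1-3\delta$. So there is an interval ${\cal W}'\subset\cal W$ on
which the range of $s$ is exactly $[3\delta,1-3\delta]$.

On ${\cal W}'$ we have $0<\ell\le\log(1/(3\delta))$. The maps
$\Phi_{\pm\ell}$ have Lipschitz constant at most
$e^{\ell/2}\le\delta^{-1/2}$. Also $|dy|\lesssim1$ and
$|d\ell|\lesssim\delta^{-1}$. Thus the function $I$ in
(\ref{integral}) has $|dI|\lesssim\delta^{-1}$. Since $dI(X)=0$, it
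varies by at most $C\delta^{-1}\int_{\cal W}E=O(\delta^{21})$ on
${\cal W}'$. At a time when $s=3\delta$ we have $\ell=O(\delta)$ and
$y=(\theta,w_0)+O(\delta)$. Hence $I=(\theta,w_0)+O(\delta)$
throughout ${\cal W}'$. Applying $\Phi_\ell$, we get
$$y=\Phi_\ell(\theta,w_0)+O(\sqrt\delta)\qquad\hbox{on }{\cal W}'.$$

On ${\cal W}'$ we have $|y|\le7R$, and $\ell$ takes every value in
$[0,\log(1/(3\delta))]$ outside an initial interval of length
$O(\delta)$. Also $|(\theta,w_0)|\le4R$. So the $\Phi$-orbit of
$(\theta,w_0)$ stays in the ball of radius $8R$ up to time
$\log(1/(3\delta))$. It therefore agrees with the $F$-orbit up to that
time, and (\ref{stored}) gives
$|w_0|\lesssim e^{-v(\log(1/(3\delta)))}$. Thus
$$\phi(x(t_0))\le w_0^N\lesssim U((3\delta)^{120})
\lesssim U(\delta^{120}),$$
as claimed.
\end{proof}

The two monotonicity properties of $U$ give $U(c)\le(1+rc)U(1/r)$ for
all $c>0$. By Lemma \ref{point} and (\ref{budget}),
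$$\int_0^T\phi(x)\,dt\lesssim U(1/r)\int_0^T(1+r\delta(t)^{120})\,dt
\lesssim rU(1/r)=f(r).$$
So $Y^+(r)\lesssim f(r)$. This proves the Testing Lemma, and with it
Theorem \ref{main}.

\section{References}

\begin{description}
\item[{[AM]}] H. Abels and G. Margulis, {\it Coarsely geodesic metrics
on reductive groups}, in Modern Dynamical Systems and Applications,
Cambridge University Press (2004), 163--183.

\item[{[B]}] E. Breuillard, {\it Geometry of locally compact groups of
polynomial growth and shape of large balls}, Groups Geom. Dyn. 8
(2014), 669--732.

\item[{[CS]}] M. P. Coiculescu and R. E. Schwartz, {\it The spheres of
Sol}, arXiv:1911.04003.

\item[{[DRW]}] C. Davalo, J. M. Riestenberg and A. Wienhard, {\it Ideal
Poisson--Voronoi tessellations for Finsler metrics on symmetric
spaces}, arXiv:2610.17045.

\item[{[F]}] K. Fujiwara, {\it Counterexamples to Hardy--Littlewood
maximal inequalities on solvable groups}, arXiv:2610.08121.

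\item[{[GL]}] R. Garc\'ia-Lara, {\it Volume entropy of a family of rank
one, split-solvable Lie groups of Abelian type}, arXiv:2410.10631.

\item[{[GW]}] A. Gorodnik and B. Weiss, {\it Distribution of lattice
orbits on homogeneous varieties}, Geom. Funct. Anal. 17 (2007),
58--115.

\item[{[KH]}] A. Katok and B. Hasselblatt, {\it Introduction to the
Modern Theory of Dynamical Systems}, Cambridge University Press (1995).

\item[{[Kn]}] G. Knieper, {\it On the asymptotic geometry of
nonpositively curved manifolds}, Geom. Funct. Anal. 7 (1997), 755--782.

\item[{[Ko]}] B. Kostant, {\it On convexity, the Weyl group and the
Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973),
413--455.

\item[{[Ma]}] R. Ma\~n\'e, {\it On the minimizing measures of
Lagrangian dynamical systems}, Nonlinearity 5 (1992), 623--638.

\item[{[Mau]}] F. Maucourant, {\it Homogeneous asymptotic limits of
Haar measures of semisimple linear groups and their lattices}, Duke
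Math. J. 136 (2007), 357--399.

\item[{[Mo]}] C. Moore, {\it Unpredictability and undecidability in
dynamical systems}, Phys. Rev. Lett. 64 (1990), 2354--2357.

\item[{[N]}] A. Nevo, {\it Pointwise ergodic theorems for actions of
groups}, in Handbook of Dynamical Systems, Vol. 1B, Elsevier (2006);
arXiv:math/0601222.

\item[{[P]}] P. Pansu, {\it Croissance des boules et des
g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory
Dynam. Systems 3 (1983), 415--445.

\item[{[S]}] R. E. Schwartz, {\it On area growth in Sol},
arXiv:2004.10622.

\item[{[T]}] T. Tao, {\it On the universality of the incompressible
Euler equation on compact manifolds}, Discrete Contin. Dyn. Syst. 38
(2018), 1553--1565.

\item[{[TL]}] F. Torres de Lizaur, {\it Chaos in the incompressible
Euler equation on manifolds of high dimension}, arXiv:2104.00647.
\end{description}

\end{document}
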